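\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\MLdeg}{MLdeg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Euler obstruction functions and maximum likelihood degrees]{Relating Euler obstruction functions to maximum likelihood degrees using a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez and Wang proved that the Euler obstruction of a very affine variety at a point is an alternating sum of maximum likelihood degrees. We give a short proof starting from the definitions of the two sides. All of the degrees are Chern numbers on a single projective variety, and their alternating sum is a geometric series. The proof needs no index theorem, Whitney stratification, Euler characteristic or resolution of singularities.
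\end{abstract}

\maketitle

\section{Introduction}

The Euler obstruction function $Eu_X$ is a basic measure of the singularities of a complex variety $X$. MacPherson introduced it in \cite{Mac74} in order to construct Chern classes of singular varieties. His definition uses obstruction theory on the Nash blowup, and it has a well-known equivalent in terms of complex links (see \cite{BLS00} and \cite[Section 4.1]{Dim04}). In \cite{RW}, Rodriguez and Wang showed that for a subvariety of a torus, $Eu_X$ can also be obtained by counting critical points of general monomials.

Their proof is an induction over a Whitney stratification. It rests on a formula of \cite{RW17}, which relates the critical point counts of the closures of the strata to Euler characteristics and complex links. The shortest earlier route that we know uses the same information in the form
\begin{equation}\label{eq:index}
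\MLdeg(Z)=(-1)^{\dim Z}\chi(Z,Eu_Z),
\end{equation}
together with the additivity of $\chi$ and the invariance of the Euler obstruction under slicing transversally to the strata. That deduction is brief because the work is contained in \eqref{eq:index}. This identity follows from the Riemann--Roch formula of Franecki and Kapranov \cite[Theorem 1.3]{FK00} and Kashiwara's local index theorem. The former depends in turn on the global index theorem and on Ginsburg's computation of characteristic cycles under open embeddings \cite{Gin86}. The later proof of \eqref{eq:index} in \cite{MRWW} is also microlocal, as is the approach attributed to Sch\"urmann in \cite[Remark 1.8]{RW}.

In this paper we show that none of this theory is needed. We compare the critical point counts with MacPherson's definition directly, assuming only Bertini's theorem, generic smoothness, and the basic properties of Chern and Thom classes. Section \ref{sec:Eu} writes the Euler obstruction as a Chern number. Section \ref{sec:ML} does the same for the critical point counts and adds them up. Section \ref{sec:examples} contains examples.

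\subsection{Maximum likelihood obstruction function}
Let $T=(\bC^*)^N$, with coordinates $z=(z_1,\dots,z_N)$, and let $X\subset T$ be a closed subvariety of pure dimension $d$, possibly reducible. The \textbf{maximum likelihood degree} $\MLdeg(X)$ is the number of zeros of the $1$-form induced on $X_{\reg}$ by
$$\eta_\mu=\mu_1\frac{dz_1}{z_1}+\cdots+\mu_N\frac{dz_N}{z_N}$$
for general $\mu\in\bC^N$; see \cite{CHKS06,HKS05,Huh13}. We set $\MLdeg(\emptyset)=0$. If $H\subset T$ is the hyperplane defined by an affine linear function $g$, we regard $X\setminus H$ as a closed subvariety of $(\bC^*)^{N+1}$ by means of $(z,g)$.

\begin{definition}[\cite{RW}]
Let $P\in X$, and let $H_1,\dots,H_{d+1}$ be general hyperplanes through $P$. The \textbf{removal ML degrees} are $r_0=\MLdeg(X)$ and
$$r_k=\MLdeg\big((X\cap H_1\cap\dots\cap H_{k-1})\setminus H_k\big),\qquad 1\le k\le d+1.$$
The \textbf{maximum likelihood obstruction function} is given by
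$$ML_X(P)=\sum_{k=0}^{d+1}(-1)^{d-k}r_k.$$
\end{definition}

We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.7]{RW}}]\label{mainthm}
For every pure dimensional closed subvariety $X\subset T$ and every $P\in X$,
$$Eu_X(P)=ML_X(P).$$
\end{theorem}

\begin{remark}
Several steps below are known, and we prove them so that the argument is complete. Lemma \ref{lem:whitney} is due to Whitney \cite{Whi65}. Proposition \ref{prop:Eu} is the formula of Gonz\'alez-Sprinberg and Verdier \cite{GS81}; see also \cite{Jia}. Lemma \ref{lem:count} is \cite[Proposition 2.1]{FK00} in the language of Chern classes, which were used to count critical points in \cite{CHKS06,Huh13}.

The contribution of this paper is Proposition \ref{prop:removal} and the resulting deduction of the theorem. Here too we borrow two devices. Differentiating with respect to generic coefficients is a classical way to prove Bertini's theorem, and series of adjunction factors are summed in Aluffi's work on general linear sections \cite{Alu13}.
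\end{remark}

\section{Euler obstruction function}\label{sec:Eu}
In this section we recall MacPherson's definition and construct the variety on which all of our computations take place.

\subsection{Limits of secant lines and tangent spaces}
The Nash blowup $\nu\colon\widetilde X\to X$ is the closure in $X\times\Gr(d,\bC^N)$ of the graph of the map $x\mapsto T_xX$ on $X_{\reg}$. The Nash bundle is the tautological bundle of rank $d$ on $\widetilde X$. Projecting the vector $z-P$ orthogonally onto its fibers gives a continuous section $\rho$. Under the metric, $\rho$ corresponds to the form $\frac12 d\|z-P\|^2$.

\begin{definition}[{\cite[Section 3]{Mac74}}]
Let $B$ be a sufficiently small closed ball centered at $P$. The obstruction to extending $\rho$ from $\nu^{-1}(\partial B)$ to a nowhere zero section on $\nu^{-1}(B)$ is a class in $H^{2d}(\nu^{-1}(B),\nu^{-1}(\partial B);\mathbb Z)$, namely the pullback by $\rho$ of the Thom class. Its value on the fundamental class is the \textbf{Euler obstruction} $Eu_X(P)$.
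\end{definition}

If $d=0$, then $Eu_X(P)=1=|X|-|X\setminus\{P\}|=ML_X(P)$. From now on we assume $d\ge1$, so that $U=X_{\reg}\setminus\{P\}$ is dense in $X$. Products and quotients of vectors are taken coordinatewise. Let $Y$ be the closure of the image of
$$U\longrightarrow \bP^N\times\bP^{N-1}\times\Gr(d,\bC^N),\qquad x\longmapsto\big(x,\ [x-P],\ x^{-1}T_xX\big).$$
It is a projective variety of pure dimension $d$, possibly singular, and it contains $U$ as a dense open subset. The three factors provide three bundles on $Y$:
\begin{itemize}
\item the line bundle $\cO(1)$, which is generated by the sections $1,z_1,\dots,z_N$;
\item the tautological line bundle $L\subset\cO^N$;
\item the tautological bundle $S\subset \cO^N$ of rank $d$.
\end{itemize}
Put $h=c_1(\cO(1))$ and $\ell=c_1(L^\vee)$. The section $z-P$ of $\cO(1)^N$ lies in $L\otimes\cO(1)$ over $U$, and hence everywhere. Its zero scheme is therefore a Cartier divisor $E$, supported on the fiber of $Y$ over $P$, with class
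\begin{equation}\label{eq:e}
e=h-\ell.
\end{equation}

We study a point $y\in Y$ by means of an arc. Choose a branch at $y$ of a curve that meets $U$, with local parameter $t$. Its coordinates form a vector $z(t)$ of nonzero Laurent series, and we write
\begin{equation}\label{eq:arc}
z(t)-P=t^m\big(v+O(t)\big),\qquad m\in\mathbb Z,\quad 0\ne v\in\bC^N.
\end{equation}
Then $v$ spans $L_y$, and $m>0$ exactly when $y\in E$. Call $w\in\bC((t))^N$ \emph{tangent} if $dg_{z(t)}(w)=0$ for all $g$ in a set of generators of the ideal of $X$. The pullback of $S$ to the arc is a direct summand of $\bC[[t]]^N$, so
\begin{equation}\label{eq:limit}
\text{if $w$ is tangent and $w/z$ has no pole, then $(w/z)(0)\in S_y$.}
\end{equation}

\begin{lemma}\label{lem:whitney}
If $y\in E$, then $L_y\subset P\cdot S_y$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:limit} to $w=t^{1-m}z'(t)=mv+O(t)$, noting that $z(0)=P\in T$.
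\end{proof}

\subsection{Euler obstruction as a Chern number}
As usual, $\int$ denotes the degree of the zero-dimensional part of a class.

\begin{prop}\label{prop:Eu}
We have
$$Eu_X(P)=\int_Y c(S)\,\frac{e}{1+e}.$$
\end{prop}
\begin{proof}
The part of $Y$ over $X$ maps properly and birationally onto $\widetilde X$, and the Nash bundle pulls back to $z\cdot S\cong S$. So we may compute the obstruction on the preimage $Y_B\subset Y$ of $B$. There $\cO(1)$ is trivial, and $z-P$ is a section of $L$ with zero scheme $E$.

By Lemma \ref{lem:whitney}, the orthogonal projection $L\to z\cdot S$ is injective at the points of $E$. By properness it is injective on $Y_B$ when $B$ is small. Thus there is a splitting $z\cdot S\cong L\oplus Q$ of topological complex vector bundles on $Y_B$, in which $\rho=(z-P,0)$. Since Thom classes are multiplicative, the obstruction class of $\rho$ is the product of the obstruction class of $z-P$ with $c_{d-1}(Q)$. The cap product of the first factor with the fundamental class is the class $[E]$ of the divisor of zeros (see \cite[Section 19.1]{Ful98}). Hence
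\[
Eu_X(P)=\int_E c_{d-1}(Q)=\int_E\frac{c(S)}{c(L)}=\int_Y c(S)\,\frac{e}{1+e}.\qedhere
\]
\end{proof}

\section{Intersection-theoretic aspect of maximum likelihood degree}\label{sec:ML}
The ML degree can be read off from any compactification to which the translated tangent spaces extend.

\begin{lemma}\label{lem:count}
Let $Z\subset(\bC^*)^M$ be a closed subvariety of pure dimension $s$. Let $W$ be a projective variety having a dense open subset $W^\circ$ in common with $Z_{\reg}$. Suppose that $K\subset\cO_W^M$ is a subbundle with $K_x=x^{-1}T_xZ$ for all $x\in W^\circ$. Then
$$(-1)^s\MLdeg(Z)=\int_W c(K).$$
\end{lemma}
\begin{proof}
A linear form $\mu$ on $\bC^M$ defines a section of $K^\vee$, which on $W^\circ$ is the form $\eta_\mu$. The pairs $(x,\mu)$ with $\mu|_{K_x}=0$ form a vector bundle of rank $M-s$ over $W$. Its part over $W^\circ$ is smooth of dimension $M$, and the rest has smaller dimension. By generic smoothness, the section given by a general $\mu$ has finitely many zeros, all simple and all in $W^\circ$. Their number is $\int_Wc_s(K^\vee)$. The same dimension count shows that a general $\eta_\mu$ has no zeros on $Z_{\reg}\setminus W^\circ$.
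\end{proof}

Taking $W=Y$ and $K=S$, we obtain
\begin{equation}\label{eq:r0}
(-1)^dr_0=\int_Yc(S).
\end{equation}

We now find $W$ and $K$ for the other removal ML degrees. Write $H_i=\{f_i(z-P)=0\}$, where $f_i$ is a general linear form on $\bC^N$. Each $f_i$ is also a section of $L^\vee$. Let $Y_k\subset Y$ be the common zero set of the sections $f_1,\dots,f_k$, with $Y_0=Y$. Define maps of bundles on $Y$ by
$$J\colon S\oplus\cO\to\cO(1)^N,\qquad J(\xi,u)=z\xi-u\,(z-P),$$
$$\Phi_k=(f_1,\dots,f_k)\circ J\colon S\oplus\cO\to\cO(1)^k.$$
We will take $K$ to be the kernel of $\Phi_k$ on $Y_{k-1}$. The next lemma shows that this kernel is a bundle, even at infinity and over the singular points of $X$.

\begin{lemma}\label{lem:onto}
For general $f_1,\dots,f_k$, the map $\Phi_k$ is surjective at every point of $Y_{k-1}$.
\end{lemma}
\begin{proof}
Since $Y$ is projective, the tuples $(f_1,\dots,f_k)$ for which this fails form a Zariski closed set. So it suffices to find one tuple for which it holds. Let $F\subset\bC$ be the field generated by the coordinates of $P$ and the coefficients of finitely many generators $g$ of the ideal of $X$. Choose the forms $f_p=\sum_q a_{pq}z_q$ with coefficients algebraically independent over $F$. Fix $y\in Y_{k-1}$ and an arc as in \eqref{eq:arc}.

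Along the arc, trivialize $\cO(1)$ so that its generators $1,z_q$ become $t^{-n},t^{-n}z_q(t)$, where $n=\min(m,0)$. Let $I\subset \bC^N$ be the image of $J$ at $y$. By \eqref{eq:limit}, $I$ contains the value at $t=0$ of
$$t^{-n}\big(w-u\,(z(t)-P)\big)$$
whenever $u\in\bC$, $w$ is tangent, and $w/z$ has no pole.

We claim that \emph{$I$ contains $v$, and contains $\partial v$ for every derivation $\partial\colon\bC\to\bC$ that vanishes on $F$.} Let $\partial$ act on Laurent series coefficientwise. Applying it to the equations $g(z(t))=0$ shows that $\partial z=t^m(\partial v+O(t))$ is tangent. Moreover $\partial z/z$ has no pole, because $\partial$ does not lower the order of a series. If $m\le0$, take $(w,u)=(0,-1)$ and $(w,u)=(\partial z,0)$. If $m>0$, then $z(0)=P\in T$, and we take $u=0$ with $w=t^{1-m}z'/m$ and with $w=t^{-m}\partial z$. This proves the claim.

Choose $j$ with $v_j\ne0$. By algebraic independence, the derivation $\partial/\partial a_{ij}$ of the field generated over $F$ by the $a_{pq}$ is well defined. In characteristic zero it extends to a derivation $\partial_i$ of $\bC$. Whenever $f_p(v)=0$, applying $\partial_i$ to this equation gives
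$$f_p(\partial_iv)=-\delta_{ip}\,v_j .$$
Now $f_p(v)=0$ for all $p<k$, because $y\in Y_{k-1}$. If also $f_k(v)=0$, then $(f_1,\dots,f_k)$ sends $\partial_1v,\dots,\partial_kv$ to a basis of $\bC^k$. If $f_k(v)\neq0$, it sends $\partial_1v,\dots,\partial_{k-1}v,v$ to a basis. In both cases it maps $I$ onto $\bC^k$.
\end{proof}

\begin{prop}\label{prop:removal}
For $1\le k\le d+1$, we have
$$(-1)^{d-k+1}r_k=\int_Y c(S)\,\frac{\ell^{k-1}}{(1+h)^k}.$$
\end{prop}
\begin{proof}
The linear forms generate $L^\vee$. By Bertini's theorem, each $Y_i$ is empty or of pure dimension $d-i$, the subset $Y_i\cap U$ is dense in it and is cut out of $U$ transversally, and $[Y_i]=\ell^i\cap[Y]$.

Let $Z=(X\cap H_1\cap\dots\cap H_{k-1})\setminus H_k$, embedded in $(\bC^*)^{N+1}$ by $(z,f_k(z-P))$, and let $W=Y_{k-1}$. The smooth open set $W^\circ=Z\cap U=(Y_{k-1}\cap U)\setminus Y_k$ is dense in $W$. It is also dense in $Z$, since every point of $Z$ is the image of a point of $W$.

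By Lemma \ref{lem:onto}, there is an exact sequence of vector bundles on $W$,
$$0\longrightarrow K\longrightarrow S\oplus\cO\xrightarrow{\ \Phi_k\ }\cO(1)^k\longrightarrow0.$$
In particular $K\subset\cO^{N+1}$ is a subbundle, and $c(K)=c(S)/(1+h)^k$. At $x\in W^\circ$ we have $f_i(x-P)=0$ for $i<k$ and $f_k(x-P)\ne0$. So $K_x$ consists of the pairs $(\xi,u)$ with
$$x\xi\in T_xX,\qquad f_1(x\xi)=\dots=f_{k-1}(x\xi)=0,\qquad u=\frac{f_k(x\xi)}{f_k(x-P)}.$$
This is the tangent space of $Z\subset(\bC^*)^{N+1}$ at that point, translated to the identity. Now apply Lemma \ref{lem:count} with $s=d-k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $\ell^{d+1}=0$, the geometric series and \eqref{eq:e} give
$$\sum_{k=1}^{d+1}\frac{\ell^{k-1}}{(1+h)^k}=\frac1{1+h-\ell}=\frac1{1+e}.$$
By \eqref{eq:r0}, Proposition \ref{prop:removal} and Proposition \ref{prop:Eu},
\[
ML_X(P)=\int_Yc(S)\left(1-\frac1{1+e}\right)=\int_Yc(S)\,\frac{e}{1+e}=Eu_X(P).\qedhere
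\]
\end{proof}

\begin{remark}
This section applies without change to a point $P\in T\setminus X$. In that case $E$ is empty, so $e=0$ and $ML_X(P)=0$.
\end{remark}

\section{Examples}\label{sec:examples}
Proposition \ref{prop:removal} describes each removal ML degree separately, so it can be compared with the computations in \cite[Section 4]{RW}. Let $D$ be the degree of $X$. We use the relations $\int_Yh^d=D$, $he=0$ and $\int_Y\ell^d=D-\mult_PX$.

\begin{example}
For a curve, the proposition gives
$$r_1=r_0+D,\qquad r_2=D-\mult_PX,$$
so $ML_X(P)=\mult_PX$. This agrees with the values $(r_0,r_1,r_2)=(7,10,1)$ found in \cite{RW} at the node of a cubic.
\end{example}

\begin{example}
For a surface, put $\gamma=-\int_Ec_1(S)$. The proposition gives
$$r_2=r_1-r_0+D-\gamma,\qquad r_3=D-\mult_PX,$$
so $ML_X(P)=\mult_PX-\gamma$. At a general singular point of the Whitney umbrella the tangent planes have only two limits, and hence $\gamma=0$. This agrees with the values $(3,10,10,1)$ found in \cite{RW}. At the vertex of the cone over a smooth plane curve of degree $D$, the divisor $E$ is that curve and $\gamma=D(D-1)$ is its class. We recover MacPherson's value $2D-D^2$.
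\end{example}

\begin{thebibliography}{99}

\bibitem{Alu13} P.~Aluffi. Euler characteristics of general linear sections and polynomial Chern classes. \emph{Rend. Circ. Mat. Palermo}, 62:3--26, 2013.

\bibitem{BLS00} J.-P. Brasselet, D.~T. L\^e, and J.~Seade. Euler obstruction and indices of vector fields. \emph{Topology}, 39:1193--1208, 2000.

\bibitem{CHKS06} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels. The maximum likelihood degree. \emph{Amer. J. Math.}, 128:671--697, 2006.

\bibitem{Dim04} A.~Dimca. \emph{Sheaves in topology}. Universitext. Springer, 2004.

\bibitem{FK00} J.~Franecki and M.~Kapranov. The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties. \emph{Duke Math. J.}, 104:171--180, 2000.

\bibitem{Ful98} W.~Fulton. \emph{Intersection theory}. Springer, second edition, 1998.

\bibitem{Gin86} V.~Ginsburg. Characteristic varieties and vanishing cycles. \emph{Invent. Math.}, 84:327--402, 1986.

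\bibitem{GS81} G.~Gonz\'alez-Sprinberg. L'obstruction locale d'Euler et le th\'eor\`eme de MacPherson. \emph{Ast\'erisque}, 82--83:7--32, 1981.

\bibitem{HKS05} S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels. Solving the likelihood equations. \emph{Found. Comput. Math.}, 5:389--407, 2005.

\bibitem{Huh13} J.~Huh. The maximum likelihood degree of a very affine variety. \emph{Compos. Math.}, 149:1245--1266, 2013.

\bibitem{Jia} Y.~Jiang. Note on MacPherson's local Euler obstruction. arXiv:1412.3720.

\bibitem{Mac74} R.~D. MacPherson. Chern classes for singular algebraic varieties. \emph{Ann. of Math. (2)}, 100:423--432, 1974.

\bibitem{MRWW} L.~G. Maxim, J.~I. Rodriguez, B.~Wang, and L.~Wu. Logarithmic cotangent bundles, Chern--Mather classes, and the Huh--Sturmfels involution conjecture. arXiv:2202.00554.

\bibitem{RW} J.~I. Rodriguez and B.~Wang. Computing Euler obstruction functions using maximum likelihood degrees. arXiv:1710.04310.

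\bibitem{RW17} J.~I. Rodriguez and B.~Wang. The maximum likelihood degree of mixtures of independence models. \emph{SIAM J. Appl. Algebra Geom.}, 1:484--506, 2017.

\bibitem{Whi65} H.~Whitney. Tangents to an analytic variety. \emph{Ann. of Math. (2)}, 81:496--549, 1965.

\end{thebibliography}

\end{document}
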